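# The Fibonacci Defect in the Critical (1+1)-d Three-State Potts Chain: Convergence, Error Bounds and an Improved Line Operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fibonacci line $W$ is the one primitive topological defect of the three-state Potts CFT that is only emergent in the Potts spin chain. We prove that its proposed lattice realization has the predicted scaling limit, with no assumption on Bethe roots or on the zeros of transfer-matrix eigenvalues. On $L$ sites, the rule $W^2=1+W$ holds on every eigenstate up to an error $C[1+L(E-E_0)]^{1/2}L^{-2/5}$, and the exponent $2/5$ is optimal. We construct a second line operator for which this bound is squared. We then determine the conformal weights, modulo integers, of all low-lying levels in the crossed and direct channels, and show that they match the action and the twisted spectrum of $W$. The fusion estimate extends to the $(r,1)$ lines of the A-D-E chains with Coxeter number at least six.

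## 1 Introduction

Topological lines encode the symmetries of two-dimensional conformal field theories (CFTs), including the non-invertible ones. A lattice model usually carries only some of them exactly [3]. The others must emerge at low energy, and one would like to know on which states, and how accurately, they do so.

The three-state Potts CFT has sixteen simple lines [2], generated by the symmetry lines $\eta$ and $C$, the duality line $N$ and the Fibonacci line $W$. Sinha, Yan, Grans-Samuelsson, Roy and Saleur [1], building on [4, 5], gave spin-chain realizations of all four. The first three are exact, while the identification of $W$ was supported numerically. There are general obstructions to an exact Fibonacci symmetry on a tensor-product Hilbert space [10, 11]. In dilute height models $W$ is exact, but the duality line is then only emergent [7, 12].

The construction has since been extended to the diagonal minimal models, with eigenvalues and fusion rules calculated by Bethe ansatz [6, 7]. In the continuum, the associated defect flow [8] has been analyzed through fusion relations, under assumptions on the infrared asymptotics [9]. Lattice calculations of this kind, like the classical derivations of the Potts spectrum [15, 16], take the pattern of roots or zeros of the low-lying states as an input. To our knowledge, no estimate covering all states has been given. Conformal invariance of the random-cluster loops has recently been announced [19], but the weights of $W$ are not positive and we do not use that result.

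Here we derive the required analytic information from the energy of the state. The functional relations we start from are due to [13, 14]. The integral representation and the dilogarithm method are those of Klümper and Pearce [15], and the period five that appears below is Zamolodchikov's [17]. The new ingredients are size-independent norm bounds on the transfer matrices and the estimates that follow from them.

We now state the results. The Hamiltonian on $L\ge2$ spins is

$$H=-\frac13\sum_{j=1}^{2L}e_j,\qquad e_{2i-1}=\frac{1+\sigma_i^\dagger\sigma_{i+1}+\sigma_{i+1}^\dagger\sigma_i}{\sqrt3},\qquad e_{2i}=\frac{1+\tau_i+\tau_i^\dagger}{\sqrt3}.\tag{1.1}$$

In the basis where the $\sigma_i$ are diagonal, the normalized line operator of [1] is

$$\langle s'|\widehat W|s\rangle=\prod_{i=1}^L\Big(\delta_{s_i',s_i}-\frac23\Big)\Big(2\delta_{s_i',s_{i+1}}-1\Big),\tag{1.2}$$

and the defect Hamiltonian is

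$$H_W=H+\frac{2}{3\sqrt3}\,(e_je_{j+1}+e_{j+1}e_j).\tag{1.3}$$

Let $E_0$ be the ground-state energy, and put $\mathcal E=1+L(H-E_0)$ and $\varphi=(1+\sqrt5)/2$. The operators in each inequality below are normal and commute, so the inequality is a statement about every joint eigenvector.

**Theorem 1 (fusion).** *There is a constant $C$ such that, for all $L$,*

$$|\widehat W^2-\widehat W-1|\le C\,\mathcal E^{1/2}L^{-2/5}.\tag{1.4}$$

*The exponent $2/5$ cannot be increased. The operator $\widetilde W$ defined in (3.10), a matrix product operator of $L$-independent bond dimension, satisfies*

$$|\widetilde W^2-\widetilde W-1|\le C\,\mathcal E\,L^{-4/5},\qquad |\widetilde W-\widehat W|\le C\,\mathcal E^{1/2}L^{-2/5}.\tag{1.5}$$

The symmetry therefore persists for $E-E_0\ll L^{-1/5}$, far above the finite-size gap. Both operators commute with the exact lines, so the fusion rules of all sixteen lines hold to the same accuracy.

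Next, write the translation by one spin as $e^{-2iP}$ with $-\pi/2<P\le\pi/2$. Let $E_\infty$ be the bulk energy, defined in (3.9), and set

$$L_0=\frac{L}{2\pi}(H-E_\infty+P)+\frac1{30},\qquad \bar L_0=\frac{L}{2\pi}(H-E_\infty-P)+\frac1{30}.\tag{1.6}$$

A sequence of eigenstates with $L\to\infty$ is called *low-lying* if $\mathcal E$ stays bounded. We use the same definitions for $H_W$, with its own translation operator.

**Theorem 2 (crossed channel).** *Along any low-lying sequence, every limit point $(h,\bar h,w)$ of $(L_0,\bar L_0,\widehat W)$ has $h,\bar h\ge0$ and belongs to a row of Table 1. The ground state has $h=\bar h=0$ and $\widehat W=\varphi+O(L^{-4/5})$. The lowest $\mathbb Z_3$-charged states have $h=\bar h=1/15$ and $w=-1/\varphi$.*

**Theorem 3 (direct channel).** *Along any low-lying sequence for $H_W$, every limit point $(h,\bar h)$ has $h,\bar h\ge0$ and belongs to the list (2.1). The ground states have $h=\bar h=1/15$.*

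Theorem 4, in Appendix D, is the analogue of (1.4) for other minimal models.

Throughout, $C$ and $c$ in estimates denote positive constants independent of $L$ and of the state. For a function of $\theta$ we write $x=\operatorname{Re}\theta$, $g^{[k]}(\theta)=g(\theta+i\pi k/2)$ and $g^\pm=g^{[\pm1]}$.

## 2 The line $W$ in the three-state Potts CFT

The action of $W$ on the Hilbert space of the CFT depends only on the conformal weights modulo integers [1, 2].

| $\mathbb Z_3$ sector | $h\equiv\bar h \pmod 1$ | eigenvalue of $W$ |
|---|---|---|
| neutral | $0$ | $\varphi$ |
| neutral | $2/5$ | $-1/\varphi$ |
| charged | $2/3$ | $\varphi$ |
| charged | $1/15$ | $-1/\varphi$ |

*Table 1. The action of $W$ in the Potts CFT.*

Thus $W=\Phi(e^{2\pi iL_0})$ for any continuous function $\Phi$ taking these four values. This expression commutes with all Virasoro generators, since they shift $L_0$ by integers. Theorem 2 implies that $\widehat W-\Phi(e^{2\pi iL_0})\to0$ in norm on every window $\mathcal E\le K$. This is the sense in which we prove that $\widehat W$ becomes topological.

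In the $W$-twisted Hilbert space, the weights modulo integers are [1, 2]

$$(h,\bar h)\equiv(\tfrac25,0),\ (0,\tfrac25),\ (\tfrac25,\tfrac25),\ (\tfrac1{15},\tfrac23),\ (\tfrac23,\tfrac1{15}),\ (\tfrac1{15},\tfrac1{15}).\tag{2.1}$$

## 3 Transfer matrices for the three-state Potts model

### 3.1 The RSOS row operator

Set $\gamma=\pi/6$, $\nu=\gamma/\pi$ and $M=2L$. The RSOS Hilbert space is spanned by closed paths $(a_0,\dots,a_M=a_0)$ on the $D_4$ diagram, whose adjacency matrix we call $G$. This space is the sum of two copies of the spin chain [1]. With $R_j(u)=\sin(\gamma-u)+\sin(u)\,e_j$, define

$$\langle a'|T(\theta)|a\rangle=(-i)^n\prod_{j=1}^M\langle a'_{j-1},a'_j,a_j|R(u_j)|a'_{j-1},a_{j-1},a_j\rangle,\qquad u_j=\frac\gamma2+i\nu(\theta-\xi_j).\tag{3.1}$$

We treat two cases together. For $n=0$ all $\xi_j$ vanish. For $n=1$ one face, the defect, has $\xi_j=-3\pi i$ and the others have $\xi_j=0$.

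The $T(\theta)$ commute by the Yang–Baxter equation, and crossing symmetry gives $T(\theta)^\dagger=T(\bar\theta)$. Together with $\widehat\eta$ they therefore have a common orthonormal eigenbasis, in which we work. We use the same symbol for an operator and its eigenvalue. Since $T$ exchanges the two copies of the spin chain, eigenvalues come in pairs $\pm T$.

### 3.2 Functional relations

Let $f(\theta)=(-i)^n\prod_j\sinh\nu(\theta-\xi_j)$. We use the fusion hierarchy of [13] and [14, Eqs. (3.3), (3.8)], valid for arbitrary $\xi_j$. It provides commuting Laurent polynomials $T_j$ in $e^{2\nu\theta}$, of degree at most $L$, with $T_0=f$, $T_1=T$, $T_5=0$ and

$$T_jT_1^{[j+1]}=f^{[j]}T_{j+1}^++f^{[j+2]}T_{j-1}^-,\qquad T_j^+T_j^-=f^{[j+1]}f^{[-j-1]}+T_{j-1}T_{j+1}\qquad(1\le j\le4).\tag{3.2}$$

As $x\to\pm\infty$, $T_1/f$ tends to one of the two duality operators, whose square is $1+\widehat\eta+\widehat\eta^2$ [1]. Its limit $Y$ is thus $\pm\sqrt3$ on neutral states and $0$ on charged states.

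The ratio $r=(-1)^LT_4/f^{[6]}$ obeys $r^+r^-=1$, so it has period $2\pi i$. The zeros of $f$ contain no progression of step $2\pi i$, so $r$ has no poles. It tends to $Y^4-3Y^2+1=1$ at both ends, and hence $r=1$. Together with the first relation for $j=4$, this gives

$$T_4=(-1)^Lf^{[6]},\qquad T_3(\theta)=(-1)^LT_1(\theta+3\pi i).\tag{3.3}$$

We next remove the bulk factors. For later use we define them for $\nu=1/(p+1)$; the Potts case is $p=5$. Put

$$\mathcal Kg(\theta)=\int_{\mathbb R}\frac{g(x')\,dx'}{2\pi\cosh(\theta-x')},\qquad \rho_j=\sinh^2\nu\theta+\sin^2\frac{(j+1)\pi\nu}2 ,$$

and $\kappa_0=\sinh\nu\theta$, $\kappa_{p-1}=\cosh\nu\theta$, $\kappa_j=\exp\mathcal K\log\rho_j$ for $1\le j\le p-2$. Then $\kappa_j^+\kappa_j^-=\rho_j$, which continues $\kappa_j$ meromorphically. For $1\le j\le p-2$, $\kappa_j$ is even, has no zeros or poles for $|\operatorname{Im}\theta|<(j+2)\pi/2$, has simple zeros at $\pm i\pi(j+2)/2$, and behaves as $e^{\pm\nu\theta}/2$ at infinity. Moreover

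$$\kappa_0\kappa_2=\rho_1\tanh\frac\theta2,\qquad \kappa_{j-1}\kappa_{j+1}=\rho_j\quad(2\le j\le p-2),\tag{3.4}$$

$$\kappa_1(\theta)\tanh\frac{\theta-i\pi/2}{2}=i\,\kappa_{p-2}\Big(\theta-\frac{i\pi(p+1)}2\Big).\tag{3.5}$$

To check these, take the ratio $r$ of the two sides, on $|\operatorname{Im}\theta|\le\pi/2$ for (3.4) and on $\pi/2\le\operatorname{Im}\theta\le3\pi/2$ for (3.5). It is holomorphic, bounded above and away from zero, obeys $r^+r^-=1$ and tends to $1$ at $+\infty$. Liouville's theorem gives $r=1$.

Returning to $p=5$, define

$$t_j=\frac{T_j}{\kappa_j^{M-n}\kappa_{4-j}^{\,n}},\qquad D=\tanh^{M-n}\frac\theta2,\qquad d=\tanh^n\frac\theta2 .$$

The $t_j$ are real on the real axis, and (3.2)–(3.5) become

$$t_j^+t_j^-=1+y_j,\qquad y_1=Dt_2,\quad y_2=t_1t_3,\quad y_3=d\,t_2,\tag{3.6}$$

$$t_1(\theta\pm3\pi i)=t_3(\theta)\,D^\pm/d^\pm .\tag{3.7}$$

Since $D^+D^-=1$, these imply

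$$t_1(\theta)\,t_3(\theta-2\pi i)=d^+\,(t_2^++D^-).\tag{3.8}$$

At $\theta=i\pi/2$ the ordinary faces are proportional to the identity. Expanding there gives

$$t_1(i\pi/2)^2=e^{-2iP},\qquad \frac{t_1'}{t_1}(i\pi/2)=-i(E-E_\infty).\tag{3.9}$$

Here $E$ is the eigenvalue of $H$ for $n=0$ and of $H_W$ for $n=1$. The real, state-independent constant $E_\infty$ is defined by this equation, and is proportional to $L$ when $n=0$. For $n=1$, the defect face $R=\cos\gamma-e_j$ replaces $e_j+e_{j+1}$ in the logarithmic derivative by

$$R^{-1}e_{j+1}R+\sin\gamma\,R^{-1}\partial_uR=e_j+e_{j+1}-\frac{e_je_{j+1}+e_{j+1}e_j}{\cos\gamma}+\text{const},$$

in agreement with (1.3).

For $n=0$, the two line operators are

$$\widehat W=\frac{t_3(i\pi/2)}{t_1(i\pi/2)},\qquad \widetilde W=\frac12\Big(\widehat W+t_2(i\pi/2)\Big).\tag{3.10}$$

The first is $(-1)^L$ times a row of faces $1-e/\cos\gamma$, composed with the inverse shift. These faces alternate between $\delta-\frac23$ and $1-2\delta$, which gives (1.2). The additional term $t_2(i\pi/2)=2^LT_2(i\pi/2)$ is a single row of fused faces.

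### 3.3 Estimates for an arbitrary eigenstate

Let $S$ be the strip $|\operatorname{Im}\theta|\le\pi/2$. The following lemma, proved in Appendix A, is a consequence of unitarity.

**Lemma 1.** *For every eigenstate, $|t_1|,|t_2|,|t_3|\le2$ on $S$.*

Each $t_j$ is holomorphic near $S$, has finitely many zeros in $S$, and decays at most exponentially at the ends. On the boundary, $|t_j(x\pm i\pi/2)|^2=1+y_j(x)$. The canonical factorization of bounded holomorphic functions therefore reads

$$t_j(\theta)=\pm\prod_\zeta\tanh\frac{\zeta-\theta}2\;\exp\mathcal K\Lambda_j(\theta),\qquad \Lambda_j=\log(1+y_j),\tag{3.11}$$

where $\zeta$ runs over all zeros of $t_j$ in the open strip, with multiplicity. Write the zeros of $t_1$ as $\zeta_k=x_k+i\beta_k$. They form a set invariant under conjugation, and (3.9) gives

$$E-E_\infty=\sum_k\operatorname{Re}\frac1{\cosh\zeta_k}-\int\frac{\Lambda_1(x)\cosh x}{2\pi\sinh^2x}\,dx .\tag{3.12}$$

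Every zero raises the energy, because $\operatorname{Re}(1/\cosh\zeta_k)\ge\cos\beta_k/\cosh x_k$. Also $\Lambda_1\le2|D|$, and

$$\int\Big|\tanh\frac x2\Big|^m\frac{\cosh x\,dx}{2\pi\sinh^2x}=\frac{m}{\pi(m^2-1)}.\tag{3.13}$$

Hence $E\ge E_\infty-C/M$. Put $\ell=\ell_0+M(E-E_\infty)$, with the constant $\ell_0$ chosen so that always $\ell\ge100$. Then (3.12) yields

$$\sum_k\frac{\cos\beta_k}{\cosh x_k}+\int\frac{|\Lambda_1|}{\cosh x}\,dx\le\frac{C\ell}M .\tag{3.14}$$

Appendix B shows, using only what has been proved so far, that $E_0\le E_\infty+C/M$. Thus $c\mathcal E\le\ell\le C\mathcal E$.

**Lemma 2.**

*(i) If $\cosh r\le M/2$, at most $C\ell e^r/M$ zeros have $|x_k|\le r$.*

*(ii) For real $x$ and integer $m$,*

$$-\log|t_1(x)|\le\frac{C\ell e^{|x|}}M-\sum_{|x_k-x|<1}\log\Big|\tanh\frac{x-\zeta_k}2\Big|,\qquad \int_m^{m+1}\log^+\frac1{|t_1|}\,dx\le\frac{C\ell e^{|m|}}M .$$

*(iii) Let $\ell\le cM$, and choose the sign of $T$ so that $t_1(0)>0$. There are real $I,\bar I=O(\ell)$ such that, for $|x|\le\log(M/\ell)-C$ and $|\operatorname{Im}\theta|\le\pi/4$,*

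$$\log t_1(\theta)=-\frac{2\pi}M\big(Ie^\theta+\bar Ie^{-\theta}\big)+O\big((\ell e^{|x|}/M)^3\big).\tag{3.15}$$

*This expansion and its derivative also hold at $\theta=i\pi/2$. Consequently $L_0=I+\frac1{30}+O(\ell^3/M^2)$, and likewise for $\bar L_0$.*

*Proof.* For $\theta=x+i\beta\in S$,

$$-\log|\tanh(\theta/2)|=\operatorname{artanh}(\cos\beta/\cosh x).\tag{3.16}$$

(i) Suppose $\beta_k\ge0$. By (3.6), $y_1(\zeta_k-i\pi/2)=-1$, so $|D(\zeta_k-i\pi/2)|\ge1/2$. By (3.16), $(M-n)\sin\beta_k\le\log2\,\cosh x_k$. Hence $\cos\beta_k\ge1/2$ whenever $\cosh x_k\le M/2$, and (3.14) gives the count.

(ii) By (3.16), a zero with $|x_k-x|\ge1$ contributes at most $C\cos\beta_k/\cosh(x-x_k)$ to $-\log|t_1(x)|$. The contribution of any zero has integral $\pi(\pi/2-|\beta_k|)\le C\cos\beta_k$ over the real line. Now use $1/\cosh(x-x')\le2\cosh x/\cosh x'$ and (3.14).

(iii) By (i), all zeros have $|x_k|\ge r:=\log(M/\ell)-C$. For $x_k>0$, expand

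$$\log\tanh\frac{\zeta_k-\theta}2=-2\sum_{m\text{ odd}}\frac{e^{m(\theta-\zeta_k)}}m ,$$

and treat $x_k<0$ symmetrically. Pair conjugate zeros and use $|\cos m\beta|\le m\cos\beta$ for odd $m$. By (3.14), the terms with $m\ge3$ are within the stated error.

In $\mathcal K\Lambda_1$, replace $1/\cosh(\theta-x')$ by $2e^{\pm(\theta-x')}$ for $\pm x'>0$. The error is at most $Ce^{3|x|}\int|\Lambda_1|e^{-3|x'|}dx'$. The range $|x'|\ge r$ contributes $O((\ell/M)^3)$ to this integral by (3.14). On the remaining range $|\Lambda_1|\le C|D|\le C\exp(-cMe^{-|x'|})$, which contributes $O(M^{-3})$. At $\theta=i\pi/2$ the kernel and its derivative also have a pole at $x'=0$, which the bound $|\Lambda_1|\le C|D|$ absorbs. The last claim follows from (3.9). ∎

The next step extends the bounds beyond $S$.

**Lemma 3.** *Let $\ell\le cM^{4/5}$ and $x_*=\log(M/\ell^{5/4})-C$. For $|x|\le x_*$,*

$$|t_3|\le C\ \text{ if }\ |\operatorname{Im}\theta|\le\tfrac{15\pi}8,\qquad |t_2|\le C\ \text{ if }\ |\operatorname{Im}\theta|\le\tfrac{7\pi}8 .$$

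*For $n=1$, small fixed discs around $\pm3\pi i/2$, where $t_3$ may have simple poles, are excluded. Moreover, if $\ell\le K$ and $M$ is large, all $t_j$ are bounded in terms of $K$ on the region $x\ge\log M-K$, $|\operatorname{Im}\theta|\le K$.*

*Proof.* Work in the strip $\Omega=\{\pi/2\le\operatorname{Im}\theta\le5\pi/2\}$. Put $r=\log(M/\sqrt\ell)$ and

$$Z=\frac{t_1}{D^-}=\frac{t_3(\theta-3\pi i)}{d^-},\qquad b=\tanh^n\frac{\theta-5\pi i/2}8,\qquad B=b\prod_{|x_k|\le r+1}\tanh\frac{\theta-i\pi-\zeta_k}8 .$$

By Lemma 2(i), $B$ has at most $C\sqrt\ell$ factors, each of modulus at most one on $\Omega$. The function $Zb$ is holomorphic for $\pi\le\operatorname{Im}\theta\le5\pi/2$, and Lemma 1 bounds it by $2$ on the upper edge. Define

$$\Psi=\begin{cases}\log|t_1B|,&\operatorname{Im}\theta\le\pi,\\[2pt] \log|ZB|+\dfrac{M}{\cosh r}\,(\operatorname{Im}\theta-\pi),&\operatorname{Im}\theta\ge\pi .\end{cases}$$

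The two expressions agree on $\operatorname{Im}\theta=\pi$, where $|D^-|=1$. The normal derivative jumps there by $M/\cosh r-(M-n)/\cosh x$, which is nonnegative for $|x|\ge r$. So $\Psi$ is subharmonic away from the slit $\{x+i\pi:|x|\le r\}$. For fixed $M$ it is bounded above.

On the edges of $\Omega$ we have $\Psi\le C\sqrt\ell$, since $M/\cosh r\le2\sqrt\ell$. On $\operatorname{Im}\theta=\pi$, (3.6) and Lemma 1 give

$$|Z(x+i\pi)|=|t_1(x+i\pi)|\le 3/|t_1(x)| .\tag{3.17}$$

On the slit, the factors of $B$ cancel the singular terms in Lemma 2(ii), at a cost of $C$ each. So $\Psi\le C\sqrt\ell$ there too. The maximum principle gives $\Psi\le C\sqrt\ell$ on all of $\Omega$.

The integral of $-\log|B|$ over a unit segment is at most $C\sqrt\ell$. Combining this with (3.17) and Lemma 2(ii), we obtain

$$\int_m^{m+1}\log^+|Z(x+i\pi)|\,dx\le C+C\sqrt\ell\,\min(1,e^{|m|-r}).$$

The Poisson kernel of the strip $\pi<\operatorname{Im}\theta<5\pi/2$ decays as $e^{-2|x-x'|/3}$. For $\operatorname{Im}\theta\ge9\pi/8$ and $|x|\le r$ it follows that

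$$\log|Zb|\le C+C\sqrt\ell\;e^{-2(r-|x|)/3}.$$

The right side is bounded for $|x|\le x_*$. With conjugation and Lemma 1, this bounds $t_3$. The relation $d\,t_2=t_3^+t_3^--1$ then bounds $t_2$ outside $S$.

For the last claim, $D^{\pm}$, $d^{\pm}$ and their inverses are bounded on $x\ge\log M-K-1$, so $t_1B$ is bounded on that part of $\Omega$. The submean inequality for $\log|t_1|$ on unit discs removes the boundedly many factors of $B$. Equations (3.6) and (3.7) extend the bound to the whole region and to $t_2,t_3$. ∎

We also need a quantitative form of Liouville's theorem.

**Lemma 4.** *Let $k>2$. Let $X$ be bounded by $C$ on the cylinder $a\le x\le b$, $\theta\sim\theta+i\pi k$. Suppose it is holomorphic except for jumps of size at most $C(e^{a-x}+e^{x-b})$ across at most two horizontal lines. Then there is a constant $w$ such that, at distance at least $\pi/4$ from these lines,*

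$$X(\theta)=w+O\big(e^{2(a-x)/k}+e^{2(x-b)/k}\big).$$

*Proof.* We may assume $a+1\le x\le b-1$. Cauchy's formula expresses $X(\theta)$ as an integral of $X$ over the two end circles and of the jumps over the lines, with kernel

$$k^{-1}\coth\frac{\theta'-\theta}k=k^{-1}\operatorname{sgn}(x'-x)+O(e^{-2|x'-x|/k}).$$

Define $w$ by the same integral with kernel $k^{-1}\operatorname{sgn}(x'-\frac{a+b}2)$. The signs differ only between $x$ and the midpoint, where the jumps integrate to $O(e^{a-x}+e^{x-b})$. The remainder in the kernel gives the stated error, because $2/k<1$. ∎

## 4 Line operators in the crossed channel

### 4.1 The fusion rule

We prove the bounds of Theorem 1, so $n=0$. If $\ell>cM^{4/5}$, they follow from Lemma 1. Otherwise we may assume $x_*\ge3$, and we define a function on the cylinder of circumference $5\pi$ by

$$X(\theta)=\begin{cases}t_3(\theta),&|\operatorname{Im}\theta|<7\pi/4,\\ t_2(\theta-5\pi i/2),&7\pi/4<\operatorname{Im}\theta<13\pi/4 .\end{cases}\tag{4.1}$$

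By Lemma 3 it is bounded for $|x|\le x_*$. Evaluate (3.8) at $\theta=x+i\pi/4$. There $t_1-1$ and $D^-$ are $O(\ell e^{|x|}/M)$, by (3.15) and (3.16). Together with the conjugate relation, this shows that both jumps of $X$ are $O(e^{|x|-x_*})$. Thus Lemma 4 applies with $k=5$.

Near $x=0$ we keep one more term of the Cauchy kernel:

$$\coth\frac{\theta'-\theta}5=\pm\big(1+2e^{\mp2(\theta'-\theta)/5}\big)+O(e^{-4|x'|/5})\qquad(\pm x'>0).$$

With $\varepsilon=e^{-2x_*/5}=C\ell^{1/2}M^{-2/5}$, this gives

$$X(\theta)=w_0+a_+e^{2\theta/5}+a_-e^{-2\theta/5}+O(\varepsilon^2),\qquad a_\pm=O(\varepsilon),\tag{4.2}$$

for $|x|\le1$, at distance at least $\pi/4$ from the jumps. The coefficients are real because $X(\bar\theta)=\overline{X(\theta)}$.

The third equation in (3.6) reads $X^+X^-=1+X^{[5]}$ on the real axis. Substituting (4.2) and using $2\cos(\pi/5)=\varphi$, we find

$$w_0^2-w_0-1+(\varphi w_0+1)\big(a_+e^{2x/5}+a_-e^{-2x/5}\big)=O(\varepsilon^2).$$

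The three functions of $x$ are linearly independent, so

$$w_0^2-w_0-1=O(\varepsilon^2),\qquad(\varphi w_0+1)\,a_\pm=O(\varepsilon^2).\tag{4.3}$$

By Lemma 2(iii), $t_1(i\pi/2)=1+O(\ell/M)=1+O(\varepsilon^2)$. Also $t_2(i\pi/2)=X(3\pi i)$, and a shift by $5\pi i/2$ reverses the sign of both exponentials in (4.2). Therefore

$$\widehat W=w_0+a_+e^{i\pi/5}+a_-e^{-i\pi/5}+O(\varepsilon^2),\qquad \widetilde W=w_0+O(\varepsilon^2).\tag{4.4}$$

This proves (1.4) and (1.5). When $w_0$ is near $\varphi$, (4.3) also gives $\widehat W=\varphi+O(\varepsilon^2)$. Optimality of the exponent is proved in Appendix C. It equals $h_{3,1}-1$, as one expects from the defect flow of [6, 8].

### 4.2 The scaling limit

In the rest of this section $n$ is $0$ or $1$, and we fix a low-lying sequence. For $n=1$ we apply Lemma 4 to (4.1) on $1\le x\le x_*$, where $d^\pm=1+O(e^{-x})$.

By Lemma 3 and Montel's theorem, we may pass to a subsequence along which $I$ and the constant $w$ of Lemma 4 converge, $Y$ is constant, and

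$$\mathsf t_j(\theta)=\lim t_j(\theta+\log2M)$$

exist as entire functions. They obey (3.6) and (3.7) with $D=\exp(-e^{-\theta})$ and $d=1$. We keep the symbols $y_j,\Lambda_j,I,w$ for the limits. Then $h=I+1/30$, and for $n=0$, $w=\lim\widehat W$.

As $x\to-\infty$, Lemmas 2 and 4 give exponential convergence

$$(\mathsf t_1,\mathsf t_2,\mathsf t_3)\to(1,w,w),\qquad w^2=1+w,\qquad\log\mathsf t_1(x)=-4\pi Ie^x+O(e^{3x}).\tag{4.5}$$

For $x\ge\log M$, (3.7) shows that $t_1$ has period $6\pi i$ up to $O(Me^{-x})$. Lemma 4 with $k=6$ and $b\to\infty$ gives $t_1=Y+O((Me^{-x})^{1/3})$. By (3.6) and (3.7), as $x\to+\infty$,

$$(\mathsf t_1,\mathsf t_2,\mathsf t_3)\to(Y,\,Y^2-1,\,Y).\tag{4.6}$$

By (3.7), $\mathsf t_1(\theta)\exp(\theta e^{-\theta}/3\pi)$ is exactly periodic, so it is a power series in $e^{-\theta/3}$. If $Y=0$, its linear term does not vanish. Otherwise the left side of

$$\mathsf t_1^+\mathsf t_1^--\mathsf t_3^+\mathsf t_3^-=(D-d)\,\mathsf t_2\tag{4.7}$$

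would be $O(e^{-4x/3})$, whereas the right side is asymptotic to $e^{-x}$. In the charged sector we thus have $\mathsf t_1\sim-\mathsf t_3\sim\text{const}\cdot e^{-\theta/3}$, with a nonzero constant.

In all cases $\mathsf t_j$ has a finite number $N_j$ of zeros in the open strip, and (3.11) holds with signs $(1,\operatorname{sgn}w,\operatorname{sgn}w)$. Comparison with (4.5) gives

$$4\pi^2I=2\pi\sum_{\mathsf t_1(\zeta)=0}e^{-\zeta}-\int\Lambda_1e^{-x}dx .\tag{4.8}$$

### 4.3 Conformal weights

We evaluate (4.8) by the dilogarithm method [15], allowing the zeros to lie anywhere in the strip. Write $i\sim j$ for $|i-j|=1$, and $[g]=g(+\infty)-g(-\infty)$. Since $y_j\ge-1$ on the real line,

$$\int\Lambda_j\,d\log|y_j|=-[\operatorname{Li}_2(-y_j)].$$

Insert (3.11) in $\log|y_j|$ and sum over $j$. The terms with two $\Lambda$'s combine as

$$\int\big(\Lambda_2(\mathcal K\Lambda_i)'+\Lambda_i(\mathcal K\Lambda_2)'\big)dx=\tfrac12[\Lambda_2\Lambda_i]\qquad(i=1,3).$$

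Indeed, after cutting off the outer integral, the part with both variables inside the cutoff cancels because the differentiated kernel is odd. The rest is localized at the ends, with weight $2\cdot\frac14$. This also holds for $Y=0$, where $\Lambda_2$ decays exponentially and $\Lambda_i$ grows linearly. We obtain

$$-[\mathcal B]=\int\Lambda_1e^{-x}dx+\sum_i\sum_{\mathsf t_i(\zeta)=0}\sum_{j\sim i}\int\frac{\Lambda_j\,dx}{\sinh(x-\zeta)},\qquad \mathcal B=\sum_j\operatorname{Li}_2(-y_j)+\tfrac12\Lambda_2(\Lambda_1+\Lambda_3).\tag{4.9}$$

For a zero $\zeta$ of $\mathsf t_i$, let $\chi=1$ if $\operatorname{Im}\zeta\ge0$ and $\chi=-1$ otherwise, and put $\zeta'=\zeta-i\chi\pi/2$. The last integral in (4.9) equals $2\pi i\chi\,\mathcal K\Lambda_j(\zeta')$. This includes real $\zeta$, because $\Lambda_j(\zeta)=0$ in that case.

Equation (3.6) gives $y_i(\zeta')=-1$. Taking its logarithm with (3.11), the contribution of $\zeta$ to (4.9) is, modulo $4\pi^2$,

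$$-2\pi\delta_{i1}e^{-\zeta}+2\pi^2\,\mathbf 1_{w>0}-2\pi i\sum_{j\sim i}\ \sum_{\mathsf t_j(\tilde\zeta)=0}\log\tanh\frac{\tilde\zeta-\zeta+i\pi/2}2 .$$

Each pair $\{\zeta,\tilde\zeta\}$ occurs in both orders, and the product of its two hyperbolic tangents is $-1$. With (4.8), this yields

$$I\equiv\frac{[\mathcal B]}{4\pi^2}+\frac12\Big(\mathbf 1_{w>0}\,(N_1+N_2+N_3)+N_2(N_1+N_3)\Big)\pmod1 .\tag{4.10}$$

If there are no zeros, (4.10) is an equality.

Non-real zeros come in pairs, so the parities of $N_2$ and $N_1+N_3$ are fixed by the signs of $y_3$ and $y_2$ near the two ends. The standard dilogarithm values give $\mathcal B(-\infty)=-\pi^2/5$ for $w=\varphi$ and $\pi^2/5$ for $w=-1/\varphi$. At $+\infty$, the neutral sector has $y=(2,3,2)$ and $\mathcal B=-\pi^2/3$, while the charged sector has $y=(-1,0,-1)$ and $\mathcal B=\pi^2/3$. The four cases are as follows.

| sector | $w$ | $[\mathcal B]/4\pi^2$ | $N_2$ and $N_1+N_3$ | $h \bmod 1$ |
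|---|---|---|---|---|
| neutral | $\varphi$ | $-1/30$ | both even | $0$ |
| neutral | $-1/\varphi$ | $-2/15$ | both odd | $2/5$ |
| charged | $\varphi$ | $2/15$ | both odd | $2/3$ |
| charged | $-1/\varphi$ | $1/30$ | both even | $1/15$ |

*Table 2. Evaluation of (4.10).*

This reproduces Table 1. The substitution $\theta\to-\theta$, $t_2\to(-1)^nt_2$ preserves all our equations and gives the same result for $\bar h$. For $n=0$ both sides share the same $w$.

It remains to prove $h\ge0$ and to identify the lowest states. State (a) of Appendix B has a zero-free limit with $\mathsf t_j^0\ge1$ on the real line. It has $w=\varphi$ and $I=-1/30$ exactly. For any other limit, set $m_j=\sup_{\mathbb R}\log^+|\mathsf t_j/\mathsf t_j^0|$, which is finite. Then

$$\Lambda_j\le\Lambda_j^0+\sum_{i\sim j}m_i ,$$

and (3.11) gives $m_j\le\frac12\sum_{i\sim j}m_i$. This forces all $m_j$ to vanish. Hence $\Lambda_1\le\Lambda_1^0$, and (4.8) gives $I\ge-1/30$, that is, $h\ge0$.

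State (a) has $h=\bar h=0$, so the ground state does too. Its eigenvalue is $\varphi+O(L^{-4/5})$ by Section 4.1. The charged state (b) has $h+\bar h\le3/20$, so the lowest charged states must have $h=\bar h=1/15$. This proves Theorem 2. ∎

## 5 The defect Hamiltonian in the direct channel

Now take $n=1$. The factor $d$ separates the regions $x>0$ and $x<0$, which have their own constants $w,\bar w\in\{\varphi,-1/\varphi\}$. By Section 4.3, $h$ and $\bar h$ are nonnegative and are given by Table 2 with $w$ and $\bar w$ respectively, in the same $\mathbb Z_3$ sector. The list (2.1) consists of exactly those combinations with $(w,\bar w)\ne(\varphi,\varphi)$, so we must exclude this one case.

By Lemma 3 we can take a further subsequential limit of $t_2$ and $t_3$ at fixed $\theta$. In (3.8) we have $t_1\to1$ and $D^-\to0$ for $\pi/8<\operatorname{Im}\theta\le\pi/4$. The limits therefore satisfy

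$$t_3(\theta)=\tanh\frac{\theta\mp i\pi/2}2\;t_2(\theta\mp5\pi i/2)\qquad\text{near }\operatorname{Im}\theta=\pm7\pi/4 .$$

Let $k_1,k_2$ be the functions $\kappa_1,\kappa_2$ for $p=4$, and set $Q=k_1t_3$. The zeros of $k_1$ cancel the possible poles of $t_3$. By (3.5) and its conjugate,

$$Q(\theta)=\pm i\,(k_2t_2)(\theta\mp5\pi i/2).$$

Thus $Q$ extends to an entire function with $Q(\theta+5\pi i)=-Q(\theta)$ and $Q=O(e^{|x|/5})$. Its asymptotics at the two ends fix it completely:

$$Q(\theta)=\tfrac12\big(we^{\theta/5}+\bar we^{-\theta/5}\big).$$

Since $d(0)=0$, (3.6) gives $Q(i\pi/2)Q(-i\pi/2)=\sin^2(\pi/5)$, or

$$w^2+\bar w^2+\varphi\,w\bar w=3-\varphi .\tag{5.1}$$

This fails for $w=\bar w=\varphi$ and holds in the other three cases.

Finally, state (c) of Appendix B has $h+\bar h\le3/20$. The only nonnegative weights in (2.1) compatible with this bound are $(1/15,1/15)$. This proves Theorem 3. ∎

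## 6 Conclusion

We have shown that the lattice operator of [1] obeys the Fibonacci rule with an explicit dependence of the error on size and energy, and that it acts as the line $W$ on every low-lying level. Averaging it with one fused row removes its leading correction. The low-lying weights of the defect Hamiltonian belong, modulo integers, to the $W$-twisted spectrum.

Some questions are not settled here. Above the lowest states, we have not determined which of the allowed levels occur or their multiplicities. We have no rate of convergence for $L_0$. We also do not prove that the lattice approximations to the other Virasoro generators converge, so topological invariance is established in the form stated in Section 2.

## Appendix A. Proof of Lemma 1

For fixed $M$ the $t_j$ are bounded on $S$. By the maximum principle and conjugation symmetry, it suffices to treat $\operatorname{Im}\theta=\pi/2$.

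Let $U=R_M(u_M)\cdots R_1(u_1)$ act on open paths of $M+1$ steps. Up to a phase, the block of $T$ with adjacent $a_0,a_0'$ fixed is the compression of $U$ from the paths $(a_0',a_0,\dots,a_M=a_0)$ to the paths $(a_0',\dots,a_M'=a_0',a_0)$. Hence

$$\|T\|\le\|G\|\prod_j\|R(u_j)\|.$$

The normal operator $R(u)$ has eigenvalues $\sin(\gamma\pm u)$. For $u=i\nu x$ both have modulus $\rho_1(x)^{1/2}$, and for $u=i\nu x-\pi/2$ both have modulus $\rho_3(x)^{1/2}$. Since $|\kappa_j(x+i\pi/2)|^2=\rho_j(x)$, this and (3.3) give $|t_1|,|t_3|\le\|G\|=\sqrt3$.

Similarly, $T^+T^-$ is $(-1)^n$ times the trace of $F_M\cdots F_1$ over an auxiliary two-step path, where $F_j=R_j(u)R_{j+1}(u+\gamma)$ and $u=i\nu(\theta-\xi_j)$. With $\Pi_j=1-e_j/(2\cos\gamma)$, the Temperley–Lieb relations give

$$F_je_j=\sin(\gamma-u)\sin(\gamma+u)\,e_{j+1}e_j,\tag{A.1}$$

$$\Pi_{j+1}F_j=\sin u\;\Pi_{j+1}\big(\sin(\gamma+u)\,e_je_{j+1}-\sin(\gamma-u)\big)\Pi_j .\tag{A.2}$$

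By (A.1), the singlet part of the trace contributes $f^{[2]}f^{[-2]}$. The rest, which is $fT_2$, comes from the product of the operators (A.2).

The algebra generated by $e_j,e_{j+1}$ splits the space into a subspace where both vanish and two-dimensional blocks. In each block their unit image vectors have overlap $1/(2\cos\gamma)$. On the first subspace, (A.2) has norm $|\sin u\,\sin(\gamma-u)|$. On each block it has rank at most one and norm

$$\frac{|\sin u|}{2\cos\gamma}\,\big|\sin(\gamma-u)+(4\cos^2\gamma-1)\sin(\gamma+u)\big|=|\sin u\,\sin(2\gamma+u)| .$$

For $\operatorname{Im}\theta=\pi/2$, both norms equal $|\sin u|\,\rho_2(x)^{1/2}$, including on the defect face. The factors $|\sin u|$ multiply to $|f|$. The remaining trace runs over $(G^2-1)_{ab}$ states for given end heights $a,b$. Hence $|t_2|\le\|G^2-1\|=2$. ∎

## Appendix B. Three distinguished eigenstates

**Proposition.** *For every $L\ge2$ there are eigenstates of the following types. In each, $t_1$ and $t_3$ have no zeros in $S$, and $t_2$ has exactly $n$. Signs refer to the real axis.*

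*(a) $n=0$, neutral, with $t_1,t_2,t_3>0$.*

*(b) $n=0$, charged, with $t_1>0$ and $t_2,t_3<0$.*

*(c) $n=1$, charged, with $t_1>0$, $t_3<0$, and $t_2$ of the sign of $\zeta-x$ for some real $\zeta$.*

*State (a) has $E\le E_\infty$. States (b) and (c) have $L_0+\bar L_0\le3/20+o(1)$.*

*Proof.* We deform the chain by staggered inhomogeneities, a device familiar from quantum transfer matrices [18]. Keep a core of no faces in (a), and of two faces in (b) and (c), including the defect in (c). Group the other faces into adjacent pairs with $\xi=(i\alpha,-i\alpha)$, where $0\le\alpha\le\pi/2$.

Normalize each ordinary face by $\kappa_j(\theta-\xi)$. Equations (3.6), (3.7) and (3.11) persist, with each pair contributing $(\cosh\theta-\cos\alpha)/(\cosh\theta+\cos\alpha)$ to $D$. This factor lies in $[0,1]$ on the real line.

*Reality.* Taking the adjoint of $T(x)$ exchanges the members of each pair. By the Yang–Baxter equation, this exchange is conjugation by a product of operators $R(\pm2\nu\alpha)$, which is positive definite for $\alpha<\pi/2$. So all eigenvalues $T(x)$ are real. The joint spectrum in each charge sector, counted with multiplicity, depends continuously on $\alpha$.

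*Starting point.* At $\alpha=\pi/2$, the mirror image of (A.1) shows that the subspace with a singlet on each pair is invariant. On it the $t_j$ are those of the core.

In (a) the core has $T=G$, and we take $(t_1,t_2,t_3)=(\sqrt3,2,\sqrt3)$. In (b) and (c), $Y=0$ makes the core eigenvalue $T_1$ a constant, whose square is fixed by (3.2) at $\theta=0$. We take it positive. Then $T_3=-T_1$, and (3.2) gives $T_2=-\frac12\cosh2\nu\theta$ in (b) and $T_2=-\frac12\sinh2\nu\theta$ in (c).

These have the required signs and zeros. In (c) we add the requirement

$$J:=\int\frac{\Lambda_1+\Lambda_3}{\sinh(x-\zeta)}\,dx=0,\tag{B.1}$$

which holds at the starting point by parity. We show that the set of $\alpha$ admitting such an eigenvalue is open and closed.

*Openness.* No zero can enter from infinity. In the neutral sector the extreme Laurent coefficients of all $T_j$ are nonzero, and in the charged sector this is true of $T_2$. There the extreme coefficients of $T_1$ and $T_3$ vanish identically, but the next ones do not. This is clear at the starting point. For $\alpha<\pi/2$ it follows from the argument at (4.7), since $|D-d|$ is asymptotic to a nonzero multiple of $e^{-|x|}$.

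Nearby eigenvalues thus have the same zero counts and signs, and a single zero is real by conjugation symmetry. Up to sign, $J/2\pi$ is the change of argument of $t_1t_3$ from $\zeta$ to $\zeta-i\pi/2$. The function does not vanish on this segment, is negative at $\zeta$, and equals $-1$ at the other end. So $J$ is continuous and lies in $4\pi^2\mathbb Z$, and (B.1) is preserved both nearby and in limits.

*Closedness.* By Hurwitz's theorem, a limit has the required zeros in the open strip. We must exclude zeros on the boundary, which means showing $y_j>-1$ on the real line.

In (a), $y_j\ge0$. In (b), each $y_j$ is nonpositive and not identically zero, so (3.11) gives $|t_j|<1$ and hence $y_j>-1$.

In (c), $y_2<0$ gives $|t_2|<1$, so $y_1,y_3>-1$. The integrand in (B.1) has the sign of $-x$. For each real $x'$, the function $g(x)=\sinh(x-\zeta)/\cosh(x-x')$ is increasing. Using (B.1),

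$$2\pi\log|t_1t_3(x')|=\int\frac{\Lambda_1+\Lambda_3}{\sinh(x-\zeta)}\,\big(g(x)-g(0)\big)\,dx<0 ,$$

so $y_2>-1$ as well. The three states therefore exist at $\alpha=0$.

*Energies.* In (a), $\Lambda_j\ge0$, so $t_j\ge1$ on the real line and (3.12) gives $E\le E_\infty$. In (b) and (c), $\Lambda_1\ge\log(1-|D|)$. Expanding the logarithm and using (3.13) gives $M(E-E_\infty)\le\pi/6+o(1)$. Hence $L_0+\bar L_0\le\frac1{12}+\frac1{15}+o(1)$. ∎

## Appendix C. Optimality of the exponent

In state (b), put $u_j=|t_j|\in(0,1)$ on the real line. Equation (3.11) gives

$$\log u_2\ge\mathcal K\log(1-u_3),\qquad\log u_3=\mathcal K\log(1-u_2).$$

Since $u_3$ vanishes at infinity, $m=\sup u_3$ is less than $1$. The kernel has integral $1/2$, so $u_2\ge\sqrt{1-m}$ and $m^2\le1-\sqrt{1-m}$. This implies $m^2+m\le1$. Hence $\delta_2=\log(\varphi u_2)$ and $\delta_3=-\log(\varphi u_3)$ are nonnegative, and

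$$\delta_2\ge\mathcal K\log(\varphi^2-\varphi e^{-\delta_3}),\qquad\delta_3=-\mathcal K\log(\varphi^2-\varphi e^{\delta_2}).$$

Both nonlinearities are increasing, vanish at zero and have slope $\varphi$ there. Fix $2/5<\mu<4/5$ and put $\lambda=2\cos(\pi\mu/2)<\varphi$. For a small constant $c_0>0$, the function $\delta=\min(\delta_2,\delta_3,c_0)$ then satisfies $\delta\ge\lambda\mathcal K\delta$. By the uniform estimate leading to (4.6), $\delta=c_0$ for $x\ge r:=\log M+C$.

Let $g=c_1e^{\mu(x-r)}$ for $x<r$ and $g=c_0$ for $x\ge r$. We have $\lambda\mathcal Ke^{\mu x}=e^{\mu x}$, and the kernel is comparable to $e^{x-x'}$ for $x<r<x'$. So for small $c_1>0$, $g\le\lambda\mathcal Kg$ on $x<r$. It follows that

$$\sup(g-\delta)_+\le\frac\lambda2\sup(g-\delta)_+ ,$$

and hence $\delta\ge g$. In particular $t_3(0)+1/\varphi\ge cM^{-\mu}$.

Here $w_0=-1/\varphi+O(M^{-4/5})$, so (4.2) gives $a_++a_-\ge cM^{-\mu}$ for large $M$. By (4.4), $|\widehat W+1/\varphi|\ge cM^{-\mu}$. Since $\mathcal E$ is bounded in this state and $\mu>2/5$ is arbitrary, no larger exponent is possible in (1.4). ∎

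## Appendix D. Other minimal models

Let $G$ be an A-D-E diagram with Coxeter number $p+1\ge6$. Put $\gamma=\pi/(p+1)$ and $H=-\frac{\gamma}{\pi\sin\gamma}\sum_je_j$. Let $\widehat W$ again be $(-1)^L$ times a row of faces $1-e/\cos\gamma$, composed with the inverse shift. Up to normalization, this is the proposed $(2,1)$ line operator of [5–7].

**Theorem 4.** *With $U_m$ the Chebyshev polynomials of the second kind,*

$$|U_{p-1}(\widehat W/2)|\le C_p\,\mathcal E^{1/2}L^{-2/p}.$$

*Hence the operators $U_{r-1}(\widehat W/2)$, $1\le r\le p-1$, obey the fusion rules of the $(r,1)$ lines up to errors of this order.*

*Proof.* The hierarchy (3.2) now closes with $T_p=0$ [13, 14]. The argument for (3.3) gives $t_{p-1}=\mathcal R=\pm1$, where $t_j=T_j/\kappa_j^M$. The function

$$z=\mathcal R\,t_{p-2}=(-1)^L\,T_1^{[p+1]}/\kappa_{p-2}^M$$

takes the role of $t_3$. We have $y_1=Dt_2$ and $y_j=t_{j-1}t_{j+1}$ for $2\le j\le p-2$, while (3.8) becomes

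$$t_1(\theta)\,z\big(\theta-i\pi(p-1)/2\big)=t_2^++D^- .\tag{D.1}$$

No $T_j$ with $1\le j\le p-2$ vanishes identically. For $j=1$ this is clear. For $j\ge2$, the $j$th bilinear relation would confine the zeros of $T_{j-1}$ to $\pm i\pi(j+1)/2$ modulo the period. The $(j-1)$th would require $T_{j-1}$ to have zeros, but would forbid these.

The bilinear relations can therefore be solved downwards from $z$. This gives $\mathcal R\,t_{p-1-m}=\Delta_m$ for $m\le p-2$, and $\mathcal RD=\Delta_{p-1}$. Here $\Delta_m$ is the tridiagonal determinant with diagonal $z^{[1-m]},z^{[3-m]},\dots,z^{[m-1]}$ and off-diagonal entries $1$. We have used the determinant identity $\Delta_m^+\Delta_m^-=1+\Delta_{m-1}\Delta_{m+1}$.

Appendix A bounds $t_1,t_2,z$ by $3$ on $S$, and Lemma 2 uses only $t_1$ and $t_2$. Case (a) of Appendix B, started from $t_j=\sin((j+1)\gamma)/\sin\gamma$, gives $E_0\le E_\infty$.

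In Lemma 3, move the upper edge of $\Omega$ to $p\pi/2$ and replace the denominator $8$ in $B$ by $2p$. The Poisson kernel now decays at rate $2/(p-2)<1$. So $z$ is bounded for

$$|\operatorname{Im}\theta|\le\frac{(p-1)\pi}2-\frac\pi8,\qquad |x|\le x_*=\log\frac{M}{\ell^{p/4}}-C .$$

We may assume $x_*\ge3$, since otherwise the theorem follows from the norm bound. Then $t_2=\mathcal R\Delta_{p-3}$ is bounded for $|\operatorname{Im}\theta|\le7\pi/8$.

By (D.1), $z$ on $|\operatorname{Im}\theta|<(p-1)\pi/2-\pi/4$ and $t_2$ on $|\operatorname{Im}\theta|<3\pi/4$ glue to a function on the cylinder of circumference $p\pi$, with jumps $O(e^{|x|-x_*})$. By Lemma 4, $\widehat W$ and all diagonal entries of $\Delta_{p-1}(0)$ agree up to $O(e^{-2x_*/p})=O(\ell^{1/2}M^{-2/p})$. Finally, $\Delta_{p-1}(0)=\mathcal RD(0)=0$, and the determinant with constant diagonal $w$ is $U_{p-1}(w/2)$. ∎

## References

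[1] M. Sinha, F. Yan, L. Grans-Samuelsson, A. Roy and H. Saleur, *Lattice realizations of topological defects in the critical (1+1)-d three-state Potts model*, JHEP 07 (2024) 225, arXiv:2310.19703.

[2] V. B. Petkova and J.-B. Zuber, *Generalised twisted partition functions*, Phys. Lett. B 504 (2001) 157.

[3] D. Aasen, P. Fendley and R. S. K. Mong, *Topological defects on the lattice: dualities and degeneracies*, arXiv:2008.08598.

[4] C. H. O. Chui, C. Mercat and P. A. Pearce, *Integrable and conformal twisted boundary conditions for sl(2) A-D-E lattice models*, J. Phys. A 36 (2003) 2623.

[5] J. Belletête, A. M. Gainutdinov, J. L. Jacobsen, H. Saleur and T. S. Tavares, *Topological defects in periodic RSOS models and anyonic chains*, arXiv:2003.11293.

[6] T. S. Tavares, M. Sinha, L. Grans-Samuelsson, A. Roy and H. Saleur, *Integrable RG flows on topological defect lines in 2D conformal field theories*, arXiv:2408.08241.

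[7] M. Sinha, T. S. Tavares, A. Roy and H. Saleur, *Integrability and lattice discretizations of all topological defect lines in minimal CFTs*, arXiv:2509.04257.

[8] M. Kormos, I. Runkel and G. M. T. Watts, *Defect flows in minimal models*, JHEP 11 (2009) 057.

[9] F. Ambrosino, A. Konechny, I. Runkel and G. M. T. Watts, *Infrared fixed points of defect flows from fusion relations*, arXiv:2612.32298.

[10] D. E. Evans and C. Jones, *An operator algebraic approach to fusion category symmetry on the lattice*, arXiv:2507.05185.

[11] K. Inamura, *Remarks on non-invertible symmetries on a tensor product Hilbert space in 1+1 dimensions*, arXiv:2602.12053.

[12] J. Rong, *A lattice construction of the Kormos–Runkel–Watts defect flows in minimal models*, arXiv:2611.03824.

[13] V. V. Bazhanov and N. Yu. Reshetikhin, *Critical RSOS models and conformal field theory*, Int. J. Mod. Phys. A 4 (1989) 115.

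[14] C. H. O. Chui, C. Mercat and P. A. Pearce, *Integrable boundaries and universal TBA functional equations*, arXiv:hep-th/0108037.

[15] A. Klümper and P. A. Pearce, *Conformal weights of RSOS lattice models and their fusion hierarchies*, Physica A 183 (1992) 304.

[16] R. Kedem and B. M. McCoy, *Construction of modular branching functions from Bethe's equations in the 3-state Potts chain*, J. Stat. Phys. 71 (1993) 865.

[17] Al. B. Zamolodchikov, *On the thermodynamic Bethe ansatz equations for reflectionless ADE scattering theories*, Phys. Lett. B 253 (1991) 391.

[18] A. Klümper, *Free energy and correlation lengths of quantum chains related to restricted solid-on-solid lattice models*, Ann. Physik 504 (1992) 540.

[19] OpenAI, *Conformal limits of critical square-lattice random-cluster interfaces*, preprint (2026), github.com/openai/math.
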